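\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\cob}{\mathcal{C}ob^{d}_{0}(M)}
\newcommand{\fuk}{\mathcal{F}uk^{d}(M)}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\om}{\widetilde{\omega}}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\hout}{h_{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}
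\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Lagrangian cobordism and cone decompositions]{Lagrangian
  cobordism and cone decompositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Biran and
Cornea~\cite{BC2} that Lagrangian cobordisms produce cone
decompositions in the derived Fukaya category, and do so functorially.

Let $(M,\omega)$ be a closed symplectic manifold and let $\lag$ be the
class of uniformly monotone Lagrangians recalled in~\S\ref{sb:mon}.
They are the objects of the Fukaya category $\fuk$, which is ungraded
and linear over $\Z_2$. A cobordism $V:L\leadsto(L_1,\dots,L_m)$ is a
monotone Lagrangian in $\C\times M$ with one horizontal end on the
right, modelled on $L$, and $m$ horizontal ends on the left, modelled
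on $L_1,\dots,L_m$ from bottom to top.

\begin{mainthm}[Biran--Cornea]\label{t:A}
  Given such a cobordism, $D\fuk$ contains exact triangles
  $$L_j\to Z_{j-1}\to Z_j\to L_j,\qquad 2\le j\le m,$$
  with $Z_1=L_1$ and $Z_m\cong L$.
\end{mainthm}

Cobordisms, up to horizontal isotopy, are the morphisms of a monoidal
category $\cob$, in which composition is concatenation. Cone
decompositions are the morphisms of a monoidal category $T^SD\fuk$, in
which composition is refinement. Theorem~\ref{t:A} is a consequence of
the following statement, which is the main result of~\cite{BC2}. We
prove it under the same hypotheses.

\begin{mainthm}[Biran--Cornea]\label{t:B}
  There is a monoidal functor
  $$\Ft:\cob\longrightarrow T^SD\fuk$$
  such that $\Ft(L)=L$ for all $L\in\lag$.
\end{mainthm}

\subsubsection*{Organization of the paper}
Definitions and some elementary algebra are collected
in~\S\ref{s:pre}. All the analysis is in~\S\ref{s:mod}, which attaches
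an $A_\infty$-module to a cobordism. The theorems are deduced
in~\S\ref{s:proof}. We take from~\cite{BC2} only the definitions of the
categories in the statement. Beyond these we use the standard
foundations of the monotone Fukaya category, listed in~\S\ref{sb:fuk}.

\subsection{Earlier work}

The proof in~\cite{BC2} first builds a Fukaya category whose objects
are cobordisms. Since the ends must be pushed off themselves, this
requires Hamiltonian perturbations at infinity, with profile functions,
bottlenecks and naturality transformations to control them, and then
invariance under all these choices. Next, each plane curve $\gamma$
gives an inclusion functor $N\mapsto\gamma\times N$, analyzed by index
computations for planar polygons. The Yoneda module of $V$ is pulled
back along a sequence of these functors, and the resulting modules are
compared.

Versions of Theorem~\ref{t:A} in other settings
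\cite{BC3,Ha,SS,Bo} also pass through a Fukaya category of the total
space. Bosshard's argument~\cite{Bo}, for Liouville manifolds, uses
partially wrapped categories and their K\"unneth functor. In the exact
setting Tanaka~\cite{Ta} constructs module morphisms directly, using a
staircase of test curves. The algebra of concatenation has been studied
recently by Miller~\cite{Mi}. We know of no proof of
Theorem~\ref{t:B} other than the original one.

Several ideas below are borrowed. Testing $V$ against $\gamma\times N$,
filtering by means of the open mapping theorem, and translating $V$ in
order to compare its ends and to treat concatenation are all due to
Biran and Cornea~\cite{BC1,BC2}. Our curves are close to the quilts
that Ma'u, Wehrheim and Woodward~\cite{MWW} attach to a compact
Lagrangian correspondence. Duplicating objects to prove invariance is
Seidel's device \cite[\S10a]{Se}, also used in~\cite{BC2}. Almost
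complex structures that make a projection holomorphic are standard for
Lefschetz fibrations~\cite{Se}. Our transversality argument is a
variant of automatic regularity in complex dimension one
\cite{HLS}, \cite[\S13a]{Se}.

\subsection{Outline of the proof of Theorem~\ref{t:B}}

\subsubsection{No perturbation in the plane}
We use one test curve, the imaginary axis, and never push it off
itself. We count pairs $(v,w)$, where $w$ maps a strip with boundary
punctures to $M$, and $v$ is a holomorphic \emph{function on the
unpunctured strip}. Confinement and the filtration then follow from the
argument principle. Regularity in the plane follows from the fact that
a decaying holomorphic function with real boundary values vanishes. The
count is directly a module over $\fuk$, so no Fukaya category of
cobordisms and no inclusion functors are needed.

\subsubsection{One moduli problem}
Each test Lagrangian carries a label that specifies a position of $V$.
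The module is then defined over a category containing several copies of
each object of $\fuk$. Its restrictions to the different labels are
canonically isomorphic, for formal reasons. Two labels give the cone
decomposition, four give its invariance, and three give compatibility
with composition. No separate continuation maps or homotopies have to be
constructed.

We do not compare the resulting functor with the one constructed
in~\cite{BC2}; Theorem~\ref{t:B} does not require this.

\section{Prerequisites}\label{s:pre}

\subsection{Monotonicity}\label{sb:mon}
Fix $\rho>0$ and $d\in\Z_2$. Give $\C\times M$ the form
$\om=dx\wedge dy\oplus\omega$, and let $\pi$ be its projection to $\C$.
A Lagrangian in $M$ or in $\C\times M$ is \emph{admissible} if:
\begin{itemize}
\item[i.] the area of every disk with boundary on it is $\rho$ times
  its Maslov index, and the minimal Maslov number is at least $2$;
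\item[ii.] every loop in it is contractible in the ambient manifold.
\end{itemize}
When $[\omega]=2\rho c_1$ on $H_2(M)$, it is enough in ii that the
loops be torsion. The class $\lag$ consists of the closed, connected,
non-narrow admissible $L\subset M$ for which the mod $2$ number of
Maslov $2$ disks through a generic point is $d$.

\subsection{The cobordism category}\label{sb:cob}
A \emph{cobordism} is an admissible, properly embedded
$V\subset\C\times M$ which, outside a compact set, is a finite union of
products of a horizontal ray with an element of $\lag$. Rays going
right are the positive ends and rays going left are the negative ends.
On each side the rays have distinct heights and are ordered by height.
We allow arbitrary real heights, and we allow void ends. (The condition
$d_V=d$ imposed in~\cite{BC2} will not be needed.)

A \emph{horizontal isotopy} is a family $V_b=\psi_b(V)$, $b\in[0,1]$,
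where $\psi_b$ is a Hamiltonian isotopy that slides the distant part of
each end along that end with bounded horizontal speed. The isotopy
$\psi_b$ need not have compact support. However, the rest of $V$ is
compact, so all the $V_b$ coincide outside one compact set.

The objects of $\cob$ are finite ordered families in $\lag$
\cite[\S2.3]{BC2}. A morphism is a horizontal isotopy class of the form
$[V_1]+\dots+[V_r]$, with ends at heights $1,2,\dots$, where each $V_j$
has one positive end. The sum is formed by translating the $V_j$ into
disjoint horizontal bands, in order, and bending their ends to the
standard heights. It is the monoidal structure. Composition is
concatenation. Finally, void ends may be inserted or deleted, the other
ends being bent accordingly.

\subsection{The Fukaya category}\label{sb:fuk}
Write $\A=\fuk$. It is defined as in \cite[\S\S8--9]{Se}, with Oh's
treatment of monotone bubbling~\cite{Oh}. One chooses consistent
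strip-like ends on the pointed disks, a generic Floer datum for each
pair of objects, and consistent regular perturbation data $(K,J)$ for
each longer tuple. Here $K$ is a $1$-form on the domain with values in
$C^\infty(M)$, which we take to vanish on vectors tangent to the
boundary, and $J$ is a family of compatible almost complex structures.
\emph{Consistency} means that the data extend smoothly over the
compactified moduli space of disks, equal the data of the components on
each broken disk, and equal the Floer data on the \emph{thin part}. The
thin part consists of the strip-like ends and the long gluing necks. As
in~\cite{BC2}, inputs are negative ends and are ordered clockwise.

Different choices give derived categories that are equivalent by
functors fixing the Lagrangians. We may therefore take the strip-like
ends to be \emph{rational}, that is, of the form
$z\mapsto g(e^{\pi z})$ with $g$ a M\"obius map from the upper
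half-plane onto the disk. When disks are glued along such ends, each
piece embeds in the result by a M\"obius map, so the remaining ends are
again rational. The rational ends at a puncture form a contractible
space and can be shrunk at will. Hence the inductive construction of
\cite[\S9g]{Se} works within this class.

We use the following standard analysis for Floer-type equations with
nondegenerate ends, tame almost complex structures, and possibly moving
Lagrangian boundary conditions \cite[\S\S8--9]{Se}, \cite{MS,Oh}.
\begin{itemize}
\item[i.] The linearized operator is Fredholm, and its index is
  additive under gluing. Elements of its cokernel are smooth, decay
  exponentially and satisfy unique continuation.
\item[ii.] If the linearization, including variations of the data, is
  onto at every solution, then generic data are regular.
\item[iii.] Solutions with bounded energy and images in a fixed compact
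  set subconverge to broken solutions with disk and sphere bubbles.
\item[iv.] A once-broken configuration of regular rigid solutions is
  the limit of exactly one end of the corresponding one-dimensional
  moduli space.
\end{itemize}

Modules are right $A_\infty$-modules. We call a module \emph{unital} if
it is homologically unital, and write $H(\mathrm{mod}\,\A)$ for the
homology category of unital modules. The category $D\A$ is the full
triangulated subcategory, closed under isomorphism, generated by the
Yoneda modules $\Y(L)=CF(-,L)$. We identify $L$ with $\Y(L)$. Two
algebraic facts from \cite[\S2]{Se} will be used. The Yoneda functor is
homologically full and faithful. Pullback along a quasi-equivalence is
an equivalence on $H(\mathrm{mod}\,(-))$.

\subsection{Cone decompositions}\label{sb:cones}
We recall $T^SD\A$ from \cite[\S2.6]{BC2}; the shift functor is the
identity here. A \emph{cone decomposition} $\eta$ of $A$ with
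linearization $(X_1,\dots,X_m)$ is a sequence of exact triangles
$$X_j\to A^{j-1}\to A^j\to X_j,\qquad A^0=0,\quad A^m=A.$$
The objects of $T^SD\A$ are finite ordered families of objects of
$D\A$. A morphism $X\to(X_1,\dots,X_m)$ is a class of triples
$(\phi,A,\eta)$, where $\phi:X\to A$ is an isomorphism. Two triples are
equivalent if there are isomorphisms between their objects $A^j$ which
intertwine the maps $\phi$ and which, together with the identities of
the $X_j$, form isomorphisms of triangles. General morphisms are
juxtapositions $\Psi_1\oplus\dots\oplus\Psi_r$ of these, and $\oplus$
is the monoidal structure.

The void Lagrangian corresponds to the zero object and is the monoidal
unit of $\cob$. Accordingly, zero entries of a family are suppressed,
and a summand with source $0$ may be merged into an adjacent summand by
direct sum of cone decompositions. This convention concerns only
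cobordisms with void ends.

To compose $\Psi=(\phi,A,\eta)$ with morphisms
$\Psi_j=(\phi_j,Q_j,\eta_j)$ out of the $X_j$, one first uses $\phi_j$
to replace $X_j$ by $Q_j$ in the $j$-th triangle of $\eta$. Between
$A^{j-1}$ and $A^j$ one then inserts the cones of the maps
$Q_j^l\to Q_j\to A^{j-1}$, and joins them by the triangles of the
octahedral axiom.

All our cones and octahedra come from modules. If $F\subset G$ is a
submodule, a linear splitting exhibits $G$ as the cone of a morphism
$G/F\to F$, whose class does not depend on the splitting. So a finite
filtration, together with isomorphisms from its successive quotients to
objects $X_j$, is a cone decomposition.

\begin{lem}\label{l:refine}
  Suppose that $\eta$ is given by a filtration $G^j$ of a module $A$,
  with quotients $Q_j=G^j/G^{j-1}$ and isomorphisms
  $\phi_j^{-1}:Q_j\to X_j$. Suppose that $\eta_j$ is given by a
  filtration $Q_j^l$ of $Q_j$. Then $(\bigoplus_j\Psi_j)\circ\Psi$ is
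  represented by $\phi$ and the filtration of $A$ by the preimages of
  the $Q_j^l$.
\end{lem}
\begin{proof}
  Write $G^j$ as the cone of $Q_j\to G^{j-1}$. The cone of the
  restriction to $Q_j^l$ is the preimage $P^l$ of $Q_j^l$. The
  octahedron required by the composition rule is that of the inclusions
  $G^{j-1}\subset P^{l-1}\subset P^l$.
\end{proof}

\subsection{Labels}\label{sb:labels}
Let $\Sigma$ be a finite nonempty set of \emph{labels}. Let $\A_\Sigma$
be the $A_\infty$-category with objects $(N,\sigma)\in\lag\times\Sigma$,
whose morphism spaces and operations are those of $\A$, the labels
being ignored. Restricting an $\A_\Sigma$-module $\M$ to the objects
labelled $\sigma$ gives an $\A$-module $\M_\sigma$.

\begin{lem}\label{l:theta}
  For unital $\A_\Sigma$-modules $\M$ there are isomorphisms
  $\theta_{\tau\sigma}:\M_\sigma\to\M_\tau$ in $H(\mathrm{mod}\,\A)$,
  natural in $\M$, with
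  $\theta_{\upsilon\tau}\theta_{\tau\sigma}=\theta_{\upsilon\sigma}$.
  They are unchanged by restriction to a subset of $\Sigma$. They are
  identities if $\M$ is pulled back from $\A$.
\end{lem}
\begin{proof}
  The forgetful functor $p:\A_\Sigma\to\A$ is a quasi-equivalence, so
  $p^*$ is an equivalence. Choose an isomorphism $f:p^*\N\to\M$ and put
  $\theta_{\tau\sigma}=f_\tau f_\sigma^{-1}$. Every morphism
  $p^*\N\to p^*\N'$ has the form $p^*g$, and so restricts to the same
  $g$ at every label. This gives naturality and independence of $f$.
  The other claims follow from the formula.
\end{proof}

Let $L\in\lag$. Choose Floer data for all pairs $(X,L)$ and
perturbation data for all tuples $(X_0,\dots,X_k,L)$, where the $X$'s
are objects of $\A_\Sigma$. These data may depend on the labels. We
require them to be regular, and consistent with each other and with the
data of $\A$. The usual counts define a unital $\A_\Sigma$-module, the
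Yoneda module of an extra copy of $L$. We call it, together with its
data, a \emph{model of $L$} over $\Sigma$. Data are chosen by induction
on $k$, so models over subsets of $\Sigma$ that agree on overlaps
extend to a model over $\Sigma$.

\begin{lem}\label{l:kappa}
  A model $\N$ of $L$ over one label has a canonical isomorphism
  $\kappa:\N\to\Y(L)$. For a model over $\Sigma$, these isomorphisms
  satisfy $\kappa_\tau\theta_{\tau\sigma}=\kappa_\sigma$.
\end{lem}
\begin{proof}
  Add a label $*$ that carries the data of $\A$ itself, extend the
  model, and put $\kappa_\sigma=\theta_{*\sigma}$. Consider two such
  extensions, with new labels $*$ and $*'$. Use the data of $\A$ for
  all tuples labelled in $\{*,*'\}$, and extend once more. Then
  $\theta_{*'*}=\mathrm{id}$, so $\theta_{*'\sigma}=\theta_{*\sigma}$.
  The last claim is the identity
  $\theta_{*\tau}\theta_{\tau\sigma}=\theta_{*\sigma}$.
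\end{proof}

\section{The module of a cobordism}\label{s:mod}

Fix a horizontal isotopy $V_b=\psi_b(V)$, possibly constant.
Reparametrize it so that it is defined for $b\in\R$ and is stationary
outside $[0,1]$. Let $V_{a,b}=V_b-a$ be the translate of $V_b$ by
$-a\in\R\subset\C$.

\subsection{$J$-holomorphic curves}\label{sb:curves}

\begin{dfn}
  An interval $[a',a'']$, possibly a point, is a \emph{window} if there
  are numbers $c_0<h_1<c_1<\dots<h_m<c_m$ and Lagrangians $L_j$, void
  or in $\lag$, such that for every $b$:
  \begin{itemize}
  \item[i.] over $a'-3\le x\le a''+3$, the cobordism $V_b$ coincides
    with $\coprod_j(\R+ih_j)\times L_j$;
  \item[ii.] $\pi(V_b)$ misses the rays $\{x\le a''+3,\ y=c_j\}$.
  \end{itemize}
\end{dfn}
Every interval far enough to the left is a window. If $V$ has one
positive end, so is every interval far enough to the right.

Fix a set of labels $\Sigma$. Assign to each label $\sigma$ a
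\emph{position} $(a_\sigma,b_\sigma)\in\R^2$ such that $\{a_\sigma\}$
is a window.

Let $Z=\R\times[0,1]$, with coordinate $z=s+it$. For $k\ge0$, our
domains are $S=Z\setminus\{s_1,\dots,s_k\}$, where $s_1>\dots>s_k$ lie
on the lower boundary. Up to translation these are exactly the
$(k+2)$-pointed disks, with last input at $-\infty$ and output at
$+\infty$. For each tuple of objects $X_j=(N_j,\sigma_j)$,
$0\le j\le k$, choose the following data, depending smoothly on $S$.
\begin{itemize}
\item[i.] A pair $(K,J)$ on $M$, as in \S\ref{sb:fuk}.
\item[ii.] For $z\in S$ and $(\zeta,q)\in\C\times M$, an
  $(i,J_z)$-antilinear map $B:\C\to T_qM$ of norm less than $1$, which
  vanishes if $|\re\zeta|\le1$.
\item[iii.] A path $\beta(s)=(a(s),b(s))$ in $\R^2$, defined on the
  upper boundary, with
  \begin{equation}\label{eq:range}
    \min_j a_{\sigma_j}-1<a(s)<\max_j a_{\sigma_j}+1 .
  \end{equation}
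\end{itemize}
For $k=0$ the data are independent of $s$, the path $\beta$ is the
position of $\sigma_0$, and $K=H_t\,dt$. We take $(H,J)$ generic, so
that it is a regular Floer datum, of the kind allowed in $\A$, for each
of the finitely many pairs $(N_0,L_j)$ with $L_j$ in the window
$\{a_{\sigma_0}\}$. Put
$$\M(X_0)=\bigoplus_jCF(N_0,L_j;H,J).$$
A generator $\chi$ of the $j$-th summand has \emph{height} $h_j$. We
view it as the nondegenerate chord $(ih_j,\chi)$ from $i\R\times N_0$
to $V_\beta$.

For $k\ge1$ we require consistency. A component of a broken domain that
contains part of the upper boundary carries the data for the
corresponding shorter tuple. Every other component, and the end at each
$s_j$, carries the data of $\A$ and $B=0$. In particular, on each piece
of the thin part $\beta$ is constant and equal to the position of a
label.

The formula $\widetilde J(\xi,\xi')=(i\xi,J\xi'+B\xi)$ defines almost
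complex structures on $\C\times M$. They are tamed by $\om$ because
$|B|<1$. Let $Y$ be the $1$-form of Hamiltonian vector fields on $M$
defined by $K$. A \emph{solution} is a domain $S$ and a pair $u=(v,w)$,
with $v:Z\to\C$ and $w:S\to M$, such that
\begin{equation}\label{eq:main}
  \begin{cases}
    (du-Y)^{0,1}=0 \text{ with respect to }\widetilde J,\\
    v(s,0)\in i\R,\qquad w(s,0)\in N_j\ \text{ for } s_{j+1}<s<s_j,\\
    u(s,1)\in V_{\beta(s)}.
  \end{cases}
\end{equation}
Here $s_0=+\infty$ and $s_{k+1}=-\infty$. We ask that $w$ converge at
$s_j$ to a generator of $CF(N_{j-1},N_j)$. We ask that $u$ converge at
$-\infty$ to a generator of $\M(X_k)$, of height $\hin$, and at
$+\infty$ to a generator of $\M(X_0)$, of height $\hout$.

The first component of the equation says that \emph{$v$ is
holomorphic}. Near the lower boundary $|\re v|<1$, so there $w$
satisfies the usual equation in $M$, which does not involve $v$. We
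measure variations of $v$ in $W^{1,p}(Z)$, and those of $w$ in
$W^{1,p}(S)$ with respect to the strip-like ends, where $p>2$. Near
$s_j$ the system is then uncoupled: $v$ sees an ordinary boundary point
and $w$ sees a nondegenerate end. Elsewhere it is an ordinary
Floer-type equation in $\C\times M$. So the usual Fredholm theory
applies.

The term $B$ serves only to achieve regularity when $k=0$. It avoids
the problem of strips with one constant component, for which
see~\cite{WW}.

\subsection{The planar component}\label{sb:plane}
For a solution $u$, let $\Gamma$ be the closure of $v(\R\times\{1\})$.
It is a compact connected set of measure zero containing $i\hin$ and
$i\hout$.

\begin{lem}\label{l:plane}
  Suppose that $v$ is not constant.
  \begin{itemize}
  \item[i.] If $\Gamma$ lies in the union of a square $Q$ centred at
    $0$ and finitely many horizontal lines, then $v(Z)\subset Q$.
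  \item[ii.] If $\Gamma$ misses the ray $\{x\le0,\ y=c\}$, then
    $\hin<c<\hout$ is impossible.
  \item[iii.] Let $c_0<h_1<c_1<\dots<h_m<c_m$ and $P=\{x_1<x<x_2\}$.
    Suppose that $\Gamma\cap P$ lies in the lines $y=h_j$, and that
    $\Gamma$ misses the rays $\{x<x_2,\ y=c_j\}$. If $x_2>0$, suppose
    also that no $c_j$ lies between $\hin$ and $\hout$. Then $v(Z)$
    misses $P$.
  \end{itemize}
\end{lem}
\begin{proof}
  For $\zeta\notin\Gamma\cup i\R$, let $n(\zeta)\ge0$ be the number of
  preimages of $\zeta$, counted with multiplicity. It equals the
  winding number of the boundary loop of $v$ about $\zeta$. Hence it is
  locally constant and vanishes on unbounded components. The lower
  boundary runs within $i\R$ from $i\hin$ to $i\hout$. So for
  $ic\notin\Gamma$ and small $\epsilon>0$,
  \begin{equation}\label{eq:jump}
    n(ic+\epsilon)-n(ic-\epsilon)=
    \begin{cases}
      1&\text{if }\hout<c<\hin,\\
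      -1&\text{if }\hin<c<\hout,\\
      0&\text{otherwise.}
    \end{cases}
  \end{equation}
  If $n$ vanishes on a dense subset of an open set, then $v$ misses
  that open set, by the open mapping theorem.

  In i, every component of the complement of $Q$, the lines and $i\R$
  is unbounded, so $n=0$ on a dense subset of $\C\setminus Q$. In ii we
  have $n(ic-\epsilon)=0$, so the jump cannot be $-1$. In iii, $n$
  vanishes on the part of each ray with $x<0$, and by~\eqref{eq:jump}
  also on the part with $x>0$. Remove $i\R$ and the lines $y=h_j$ from
  $P$. Each remaining component meets one of the rays, so $n=0$ on it.
\end{proof}

\begin{cor}\label{c:window}
  Suppose that $a_{\sigma_0},\dots,a_{\sigma_k}$ lie in one window.
  Then every solution has $\hout\le\hin$. The solutions with
  $\hin=\hout=h_j$ are exactly the pairs $(ih_j,w)$, where $w$ solves
  the equation in $M$ with data $(K,J)$ and boundary conditions
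  $N_0,\dots,N_k,L_j$. Such a pair has the same index as $w$, and is
  regular if and only if $w$ is.
\end{cor}
\begin{proof}
  By~\eqref{eq:range}, every $V_{\beta(s)}$ equals
  $\coprod_j(\R+ih_j)\times L_j$ over $|x|\le2$, and its projection
  misses the rays $\{x\le2,\ y=c_j\}$. Lemma~\ref{l:plane}.ii gives
  $\hout\le\hin$. If equality holds, apply Lemma~\ref{l:plane}.iii with
  $P=\{|x|<2\}$. Since $v$ meets $P$, it is constant. The linearized
  operator is then the direct sum of that of $w$ and of $\bar\partial$
  on $Z$ with boundary conditions $i\R$ and $\R$. The latter is
  invertible, because it is translation invariant and the two lines are
  transverse.
\end{proof}

\subsection{Energy bounds}

\begin{lem}\label{l:energy}
  The solutions with given asymptotics and given index lie in a fixed
  compact set and have bounded energy.
\end{lem}
\begin{proof}
  The first claim follows from~\eqref{eq:range} and
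  Lemma~\ref{l:plane}.i. Since $K$ vanishes along $\partial S$, the
  energy differs from $\int u^*\om$ only by the asymptotic terms and
  the integral of the curvature of $K$ \cite[\S8g]{Se}. These are
  bounded. It remains to bound $\int u^*\om$.

  Define $e:\R^2\times V\to\C\times M$ by $e(a,b,q)=\psi_b(q)-a$. Let
  $G_b$ generate $\psi_b$, with the convention
  $dG_b=\om(\,\cdot\,,X^{G_b})$. Then
  $$e^*\om=d\lambda,\qquad
  \lambda=y(\psi_b(q))\,da+G_b(\psi_b(q))\,db.$$
  The upper boundary of $u$, with its boundary orientation, lifts to a
  path $\ell$ in $\R^2\times V$ over $\beta$. The integral
  $\int_\ell\lambda$ is bounded, because $u$ stays in a compact set
  and, by consistency, $\beta$ has bounded length. By Stokes' theorem,
  $$I(u)=\int u^*\om-\int_\ell\lambda$$
  is unchanged by homotopies of $(S,\beta,u)$ that respect the boundary
  and asymptotic conditions. The same is true of the index.

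  Now we argue as in~\cite{Oh}. Let $u,u'$ have the same asymptotics.
  Deform them so that their planar parts vanish at the lower punctures,
  and glue $u$ to $u'$ with its orientation reversed. The upper
  boundaries form a loop in $\R^2\times V$, which we push into
  $\{0\}\times V$. The result is a surface of genus zero with boundary
  on $V$ and on the $i\R\times N_j$. Its area is $I(u)-I(u')$ and its
  Maslov index is $\ind u-\ind u'$. Its boundary circles bound disks,
  which complete it to a sphere. Monotonicity for these disks and this
  sphere gives
  $$I(u)-I(u')=\rho\,(\ind u-\ind u').$$
  In the torsion case, cap off a multiple of the surface instead, and
  use $[\omega]=2\rho c_1$. Thus the index determines $I(u)$.
\end{proof}

\subsection{Transversality}

\begin{prop}\label{p:reg}
  There are consistent data for which all solutions are regular. Such
  data, given over subsets of $\Sigma$ and agreeing on overlaps, extend
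  to $\Sigma$.
\end{prop}
\begin{proof}
  We use induction on $k$. The conditions on $K$ and $\beta$ are
  convex, and the pairs $(J,B)$ form a contractible space. Moreover,
  \eqref{eq:range} for a subtuple implies \eqref{eq:range} for the
  whole tuple. So the data already chosen extend consistently to each
  new tuple. We then perturb $B$ if $k=0$. If $k\ge1$, we perturb $K$
  and $\beta$ away from the thin part, as in \cite[\S9k]{Se}. It
  suffices to show that the linearization, including these variations,
  is onto at each solution $u$. For $k=0$ and constant $v$ this follows
  from Corollary~\ref{c:window}, so we exclude that case.

  \smallskip\noindent\textbf{Step 1.} \emph{There is an open set
    $U\subset S$ such that variations of the data produce every
    $w^*TM$-valued inhomogeneous term with compact support in $U$.}

  For $k\ge1$, vary $K$ on a small disk outside the thin part. Let
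  $k=0$. If $v(Z)\subset\{|x|\le1\}$, then the connected set $\Gamma$
  lies in one line $y=h_j$, and $v$ is constant by
  Corollary~\ref{c:window}. So the image of $v$ contains a disk
  $D\subset\{|x|>1\}\setminus\Gamma$. The map $v$ is proper over $D$.
  After shrinking $D$, it is a finite covering there, with inverse
  branches $g_1,\dots,g_n$. Suppose that $\im g_l\equiv\im g_1$ for
  some $l\ne1$. Then $g_l-g_1$ is a nonzero real constant, so $v$ is
  periodic. This is impossible, since $v$ is nonconstant and has limits
  at $\pm\infty$. Shrinking $D$ again, we may therefore assume that
  $\im g_1(D)$ is disjoint from $\im g_l(D)$ for all $l\neq 1$.

  Consider a variation $\delta B_t$ supported where $t\in\im g_1(D)$
  and $\zeta\in D$. It changes the equation only on $U=g_1(D)$, by the
  term $\delta B_t(u)\,\partial_tv$. This term is arbitrary, because
  $v|_U$ is an embedding.

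  \smallskip\noindent\textbf{Step 2.} \emph{The cokernel vanishes.}

  Take an element of the cokernel, with components $f$ in the direction
  of $\C$ and $\nu$ in the direction of $M$. Variations of $w$ do not
  affect the equation for $v$. Hence, in the interior of $S$, $\nu$
  satisfies an adjoint Cauchy--Riemann equation that does not involve
  $f$. By Step~1 it vanishes on $U$, so $\nu=0$ by unique continuation.

  With a suitable identification of the dual of $\C$, what remains is
  $$\re\int_Zf\cdot(\partial_s\xi+i\partial_t\xi)\,ds\,dt=0$$
  for the planar part $\xi$ of every allowed variation of $u$.
  Integration by parts shows that $f$ is holomorphic, and that
  \begin{equation}\label{eq:real}
    f\xi\in\R\quad\text{on }\partial Z,
    \text{ for every allowed boundary value }\xi .
  \end{equation}
  The value $\xi=v'=\partial_sv$ is allowed along the whole boundary.
  On the lower boundary it is imaginary. On the thin part of the upper
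  boundary (all of it, if $k=0$), $\beta$ is constant, so $\partial_su$
  is tangent to $V_\beta$. On the rest of the upper boundary we may
  vary $\beta$ in the direction of $\beta'$. Thus $fv'$ is holomorphic,
  is real on $\partial Z$, and tends to $0$ at $\pm\infty$. The maximum
  principle, applied to its imaginary part, gives $fv'=0$. So $f=0$
  unless $v$ is constant.

  If $v$ is constant, then its value lies on $i\R$, and $\xi=1$ is
  allowed on the upper boundary. On the thin part this holds because
  $V_\beta$ is cylindrical near $i\R$. Elsewhere it holds because we
  may vary $a(s)$. By~\eqref{eq:real}, $f$ is real on the upper
  boundary and imaginary on the lower one. The same argument, applied
  to $f^2$, gives $f=0$.
\end{proof}

\subsection{Summing up}
Fix regular data. Counting rigid solutions mod $2$ (modulo translation,
if $k=0$) will define maps
$$\mu_{k+1}:CF(N_0,N_1)\otimes\dots\otimes CF(N_{k-1},N_k)\otimes
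\M(X_k)\longrightarrow\M(X_0).$$

\begin{prop}\label{p:module}
  These maps make $\M$ a unital $\A_\Sigma$-module. If all the
  $a_\sigma$ lie in one window, then the generators of height at most
  $h_j$ span a unital submodule $F^j$, and $F^j/F^{j-1}$ is the model
  of $L_j$ defined by the data $(K,J)$.
\end{prop}
\begin{proof}
  \emph{Compactness.} By Lemma~\ref{l:energy}, Gromov--Floer
  compactness applies. The functions $v$ are uniformly bounded, so by
  reflection in $i\R$ all their derivatives are uniformly bounded on
  $\{t\le\frac12\}$. The equations are therefore uncoupled on a fixed
  neighbourhood of the lower boundary, and only $w$ can degenerate
  there. In particular, whatever breaks off at a lower puncture, or at
  a collision of lower punctures, is a strip or polygon in $M$ for the
  data of $\A$.

  Consider a limit of solutions in a moduli space of dimension at most
  $1$, and discard its stationary strips. The remaining strips and
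  polygons are regular, and each bubble accounts for at least $2$ in
  the index. Hence there is no bubble, unless no strip or polygon
  remains. In that exceptional case $k=0$, the index is $2$, and the
  input and output are the same generator $\chi$. So the counts are
  finite, and the exception concerns only the coefficient of $\chi$ in
  $\mu_1\mu_1\chi$. By Corollary~\ref{c:window}, this coefficient is
  the same as in a Floer complex $CF(N_0,L_j)$ in $M$, where it is
  zero. Every other one-dimensional moduli space is compact up to
  once-broken configurations.

  \emph{Gluing.} A break at $\pm\infty$ is glued in the ordinary way,
  along a nondegenerate chord in $\C\times M$. Consider a break at a
  lower puncture $s_j$. The strip-like ends are rational, so the glued
  domain, with its lower punctures filled in, is again $Z$. The main
  component, minus a small half-disk about $s_j$, sits in it by the
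  identity map. We therefore keep $v$ and its Banach space unchanged,
  and preglue only $w$. To build the approximate right inverse, give
  the main component the whole planar part of the right-hand side, split
  the $M$-part as usual, and cut off only the $M$-parts of the results.
  All the cutoffs lie in the half-disk, where the equation for $w$ does
  not involve $v$. The error terms are thus those of gluing in $M$, and
  the gluing theorem applies.

  The ends of the one-dimensional moduli spaces now give the
  $A_\infty$-module relations. Breaks at $\pm\infty$ give the terms
  with two operations of $\M$. Breaks on the lower boundary give the
  terms with one operation of $\M$ and one of $\A$.

  \emph{Filtration and units.} The statements about $F^j$ and its
  quotients, apart from unitality, are Corollary~\ref{c:window}.
  Unitality can be checked one label at a time, and then the filtration
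  is always available. The unit of $HF(N,N)$ acts on homology as an
  idempotent. It acts as the identity for each quotient. By the five
  lemma it acts invertibly, hence as the identity, for each $F^j$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{The exact triangles}\label{sb:tri}
Let $V:L\leadsto(L_1,\dots,L_m)$ be a cobordism. Apply \S\ref{s:mod} to
the constant isotopy and to two labels $+$ and $-$. Choose $a_\pm$ so
that $V$ consists of its positive end over $x\ge a_+-3$, and of its
negative ends over $x\le a_-+3$.

By Proposition~\ref{p:module}, $\M_+$ is a model of $L$, while $\M_-$
is filtered and its quotients are models of $L_1,\dots,L_m$. Together
with the isomorphisms $\kappa$ of Lemma~\ref{l:kappa}, this filtration
is a cone decomposition $\eta$ of $\M_-$ in $D\A$, with linearization
$(L_1,\dots,L_m)$. Lemma~\ref{l:theta} provides the isomorphism
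$$\phi:\ L\xrightarrow{\ \kappa^{-1}\ }\M_+
\xrightarrow{\ \theta_{-+}\ }\M_- .$$
This already proves Theorem~\ref{t:A}. Define a morphism of $T^SD\A$ by
$$\Phi(V)=[(\phi,\M_-,\eta)]:L\longrightarrow(L_1,\dots,L_m).$$

\subsection{Invariance}

\begin{prop}\label{p:inv}
  $\Phi(V)$ is independent of $a_\pm$ and of the data. It is unchanged
  by horizontal isotopies and by translations of the plane.
\end{prop}
\begin{proof}
  Let $V_b$ be a horizontal isotopy, and make the choices of
  \S\ref{sb:tri} for $V_0$ and for $V_1$. Suppose that the two values
  of $a_+$ lie in one window for the isotopy, and likewise the two
  values of $a_-$. This is automatic for a constant isotopy. Once that
  case is settled, it can be arranged in general by taking $|a_\pm|$
  large.

  Use four labels: $\pm$ at $b=0$ and $\pm'$ at $b=1$. By
  Proposition~\ref{p:reg}, the two given sets of data extend to all
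  four labels. Over $\{+,+'\}$ the resulting module is a model of $L$,
  so $\theta_{+'+}\kappa_+^{-1}=\kappa_{+'}^{-1}$. Over $\{-,-'\}$ it
  is filtered, and its quotients are models of the $L_j$. By
  naturality, the maps $\theta_{-'-}$ of the submodules $F^j$ and of
  their quotients form isomorphisms between the triangles of $\eta$ and
  those of $\eta'$. By Lemma~\ref{l:kappa}, they induce the identity on
  each $L_j$. Finally,
  $$\theta_{-'-}\,\phi=\theta_{-'+}\,\kappa_+^{-1}
  =\theta_{-'+'}\,\theta_{+'+}\,\kappa_+^{-1}=\phi'.$$
  So the two triples are equivalent.

  A horizontal translation of $V$ is absorbed by shifting $a$. For a
  vertical translation, translate $B$ and the solutions along with $V$.
\end{proof}

\subsection{Compatibility with composition}

\begin{prop}\label{p:comp}
  Let $V:L\leadsto(L_1,\dots,L_m)$ have its negative ends at heights
  $h_j$, and let $c_0<h_1<c_1<\dots<h_m<c_m$. Let $V'_j$ be a cobordism
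  lying over the band $c_{j-1}<y<c_j$, with one positive end, equal to
  $L_j$ at height $h_j$. Let $W$ be the concatenation of $V$ with
  $V'=\coprod_jV'_j$. Then
  $$\Phi(W)=\bigl(\Phi(V'_1)\oplus\dots\oplus\Phi(V'_m)\bigr)
  \circ\Phi(V).$$
\end{prop}
\begin{proof}
  Choose $R$ large and put $D=R+7$. By Proposition~\ref{p:inv}, we may
  assume that $V$ is cylindrical outside $D\le x\le D+R$, and that $V'$
  is cylindrical outside $-D-R\le x\le-D$. Then $W$ equals $V$ over
  $x\ge-D$ and equals $V'$ over $x\le D$. Form the module $\M$ of $W$
  with three labels, placed at
  $$a_0=D+R+4,\qquad a_1=0,\qquad a_2=-a_0 .$$
  The point $a_1$ is a window because $\pi(V')$ misses the lines
  $y=c_j$. The labels $0$ and $2$ compute $\Phi(W)$.

  \smallskip\noindent\emph{The labels $0$ and $1$.} Here
  $-1<a(s)<D+R+5$. So $W-a(s)$ and $V-a(s)$ agree over $x>-R-6$. Both
  are cylindrical over $-R-6<x<-R-5$, and the projections of both miss
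  the rays $\{x<-R-5,\ y=c_j\}$. By Lemma~\ref{l:plane}.iii and
  connectedness, the solutions for either boundary condition lie over
  $x\ge-R-5$. The two problems thus have the same solutions and the
  same linearized operators. Hence the restriction of $\M$ to $\{0,1\}$
  computes $\Phi(V)$.

  \smallskip\noindent\emph{The labels $1$ and $2$.} Here
  $-D-R-5<a(s)<1$. So $W-a(s)$ and $V'-a(s)$ agree over $x<R+6$. Both
  are cylindrical over $R+5<x<R+6$, and the projections of both miss
  the rays $\{x<R+6,\ y=c_j\}$. By Lemma~\ref{l:plane}.ii, the
  generators of height less than $c_j$ span a submodule $G^j$ of the
  restriction of $\M$ to $\{1,2\}$. At each label it is one of the
  terms of the height filtration, so it is unital.

  Consider a solution, for $W$ or for $V'_j$, with $\hin$ and $\hout$
  both in $(c_{j-1},c_j)$. By Lemma~\ref{l:plane}.iii it lies over
  $x\le R+5$. Its upper boundary is connected, so it lies on the
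  translates of $V'_j$. Again the two problems have the same solutions
  and the same linearized operators. Hence $G^j/G^{j-1}$ is a module of
  $V'_j$, with $1$ and $2$ in the roles of $+$ and $-$, and it computes
  $\Phi(V'_j)$.

  \smallskip\noindent\emph{Conclusion.} Put $Q_j=(G^j/G^{j-1})_2$. Then
  $\Phi(V'_j)$ is represented by the height filtration of $Q_j$ and by
  $\phi_j=\theta_{21}\kappa_j^{-1}$, where
  $\kappa_j:(G^j/G^{j-1})_1\to L_j$ is the canonical isomorphism. The
  morphism $\Phi(V)$ is represented by $\theta_{10}\kappa^{-1}$, the
  filtration $G^j_1$ of $\M_1$, and the same maps $\kappa_j$. By
  naturality of $\theta_{21}$, it is also represented by
  $$\theta_{21}\theta_{10}\kappa^{-1}=\theta_{20}\kappa^{-1}:
  L\to\M_2,$$
  the filtration $G^j_2$, and the maps $\phi_j^{-1}:Q_j\to L_j$. By
  Lemma~\ref{l:refine}, the composite is represented by
  $\theta_{20}\kappa^{-1}$ and the full height filtration of $\M_2$.
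  This is $\Phi(W)$.
\end{proof}

It remains to allow the heights of the ends to change. A \emph{bend} is
a cobordism $\coprod_j\gamma_j\times L_j$, where the $\gamma_j$ are
disjoint graphs of functions of $x$ that are constant near $+\infty$
and near $-\infty$. Two bends with the same ends at the same heights
are horizontally isotopic. Indeed, linear interpolation between them is
generated by a Hamiltonian which, near each graph, depends only on $x$
and on time, and is constant along the ends.

\begin{lem}\label{l:bend}
  For a graph $\gamma$ as above, $\Phi(\gamma\times L)=\mathrm{id}_L$.
  Concatenating $V$ with a bend, on either side, does not change
  $\Phi(V)$.
\end{lem}
\begin{proof}
  The morphisms $L\to(L)$ in $T^SD\A$ form the group of automorphisms
  of $L$ in $D\A$. This group is finite, because $HF(L,L)$ is a
  finite-dimensional $\Z_2$-vector space. By Proposition~\ref{p:inv},
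  $\Phi(\gamma\times L)$ depends only on the difference between the
  heights of the two ends of $\gamma$. By Proposition~\ref{p:comp}, it
  defines a homomorphism from $(\R,+)$ to this finite group. Since $\R$
  is divisible, the homomorphism is trivial.

  Proposition~\ref{p:comp} now gives the second claim for a bend at the
  positive end. It also gives it for a bend at the negative ends whose
  graphs lie in disjoint horizontal bands. Any bend is horizontally
  isotopic to a concatenation of bends of the latter kind, obtained by
  moving one height at a time.
\end{proof}

\subsection{Definition of $\Ft$}
Let $\Ft$ be the identity on families of Lagrangians, and put
$$\Ft\bigl([V_1]+\dots+[V_r]\bigr)
=\Phi(V_1)\oplus\dots\oplus\Phi(V_r).$$

We check that this is well defined. A horizontal isotopy of a sum
restricts to each summand. So a morphism determines its summands up to
horizontal isotopy, translation, bending, void ends, and regrouping of
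components that have no positive end. The first three do not affect
$\Phi$, by Proposition~\ref{p:inv} and Lemma~\ref{l:bend}. Void ends
contribute zero modules. The upper boundary of a solution lies on a
single component, so the module of a disjoint union is the direct sum
of the modules of its parts. Regrouping is therefore the merging of
summands described in \S\ref{sb:cones}.

By definition $\Ft$ is monoidal and $\Ft(L)=L$. By Lemma~\ref{l:bend}
it preserves identities. In both categories, composition is carried out
separately for each entry of the source. It thus suffices to consider a
cobordism $V$ with one positive end, followed by a sum
$[V']=[V'_1]+\dots+[V'_m]$. This sum is represented by
$E'\circ U\circ E$, where $E$ and $E'$ are bends, and $U$ is a union of
vertical translates of the $V'_j$ lying in disjoint bands. By
Lemma~\ref{l:bend} and Propositions~\ref{p:inv} and~\ref{p:comp},
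\begin{align*}
  \Ft([V']\circ[V])&=\Phi\bigl(U\circ(E\circ V)\bigr)\\
  &=\Bigl(\bigoplus_j\Phi(V'_j)\Bigr)\circ\Phi(E\circ V)
  =\Ft([V'])\circ\Ft([V]).
\end{align*}
This proves Theorem~\ref{t:B}. \qed

\end{document}
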